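\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\breve{K}}
\newcommand{\kb}{\bar{k}}
\newcommand{\ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\mql}{\overline{\mathbb{Q}}_{\ell}^\times}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\dZ}{\check{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\bExt}{\mathbf{Ext}}
\newcommand{\bCExt}{\mathbf{CExt}}
\DeclareMathOperator{\Hom}{Hom}
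\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CExt}{CExt}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cts}{\mathrm{cts}}

\title{Rank One Character Sheaves on Reductive Groups over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a complete discretely valued field with perfect residue field, with no restriction on the characteristic or the ramification. We compute the fundamental groups, in the sense of Serre, of the loop group $LG$ and of all its parahoric subgroups. It follows that multiplicative local systems on the neutral component of $LG$ correspond to inertial Langlands parameters with values in the centre of the dual group. For tori this is a theorem of Deshpande and Wagh. We then treat the whole loop group over the given residue field, and show that for a finite residue field the trace functions are the characters constructed by Langlands. Finally, we show that the correspondence preserves depth for tamely ramified groups, and that for some wildly ramified tori no filtration by closed subgroups makes it do so.
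\end{abstract}

\section{Introduction}
Let $G$ be a connected reductive group over a non-Archimedean local field $K$, and let $G'\to G$ be the simply connected cover of its derived group. Langlands attached a character $\chi_\varphi$ of $G(K)$ to every parameter $\varphi$ with values in the centre of the dual group $\check G$ (see \cite[\S10.2]{Bor79}). His construction is an isomorphism
\begin{equation}\label{eq:classical}
H^1(W_K,Z(\check G)(\mathbb C))\xrightarrow{\ \cong\ }\Hom_{\sm}(G(K)/G'(K),\mathbb C^\times),
\end{equation}
where the quotient is by the image of $G'(K)$ \cite[Thm.~3.1]{SX25}. When $G$ is a torus, this is the local Langlands correspondence for $G$.

Deshpande and Wagh \cite{DW23} found a geometric counterpart of the case of tori, extending Serre's class field theory \cite{Ser61}. They take a torus $T$ over a field with algebraically closed residue field, and the pro-algebraic group $L^+T$ defined by its connected N\'eron model. They compute $\pi_1(L^+T)$, identify the multiplicative local systems on $L^+T$ with inertial parameters, and compare this with \eqref{eq:classical}. In this paper we extend all three results to every connected reductive group.

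From now on $K$ is a complete discretely valued field with perfect residue field $k$ of characteristic $p\ge 0$. We write $\K$ for the completion of its maximal unramified extension, $I=\gal_{\K}$ for the inertia group, and $I^t=\varprojlim\mu_n(\kb)$ for the tame quotient of $I$. Let $\Lambda=\Lambda_G=X^*(Z(\check G))$ be the algebraic fundamental group of $G$. The Kottwitz homomorphism $\kappa$ identifies the group of geometric components of the loop group $LG$ with $\Lambda_I=H_0(I,\Lambda)$ \cite{PR08,Zhu17}.

The group $L^+T$ has two natural generalizations: the neutral component $L^\circ G$ of $LG$, and the group $L^+\cP$ defined by a parahoric model $\cP$ of $G$. We treat both. By the fundamental group $\pi_1$ of such a group we mean the profinite abelian group that classifies its central extensions by discrete groups (\S\ref{sec:cext}). Let $\cP'$ be the parahoric model of $G'$ corresponding to $\cP$, and let $\sP,\sP'$ be the reductive quotients of the special fibres of $\cP,\cP'$.

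\begin{theorem}\label{thm:main1}
Suppose that $k$ is algebraically closed, and let $G$ be a connected reductive $K$-group.
\begin{itemize}
\item[(i)] There is a canonical isomorphism, functorial in $G$,
\[\pi_1(L^\circ G)\cong H_1(I,\Lambda\otimes\widehat\Z).\]
\item[(ii)] For every parahoric model $\cP$ there is a canonical exact sequence
\[0\to\Lambda_{\sP'}\otimes I^t\to\pi_1(L^+\cP)\to H_1(I,\Lambda\otimes\widehat\Z)\to0.\]
\end{itemize}
\end{theorem}

Thus $LG$ is simply connected in this sense when $G$ is, and the $p$-primary part of $\pi_1(L^+\cP)$ does not depend on $\cP$. That part can be large even for a split semisimple group: for $G=\mathrm{PGL}_p$ it is the infinite group $I^{\ab}/p$.

Fix a prime $\ell$, which may equal $p$. By a \emph{character sheaf} we always mean a multiplicative $\ql$-local system of rank one. We write $\CS(H)$ for the group of isomorphism classes of character sheaves on $H$. Put $\dZ=Z(\check G)(\ql)=\Hom(\Lambda,\mql)$. Cohomology with coefficients in $\dZ$ is computed with $\ell$-adically continuous cocycles.

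\begin{theorem}\label{thm:main2}
Suppose that $k$ is algebraically closed. There is a canonical isomorphism, functorial in $G$,
\[H^1(I,\dZ)\xrightarrow{\ \cong\ }\CS(L^\circ G),\qquad\varphi\mapsto\cL_\varphi.\]
For every parahoric model $\cP$, restriction to $L^+\cP$ gives an exact sequence
\[0\to H^1(I,\dZ)\to\CS(L^+\cP)\to\Hom_{\cts}\big(I^t,Z(\check\sP')(\ql)\big)\to0.\]
\end{theorem}

For a torus, $\sP'$ is trivial and we recover \cite[Thm.~1.2]{DW23}, up to a sign convention (Remark \ref{rk:DW}).

One would like a version for the whole group $LG$ over any perfect $k$, which matches automorphisms as well as isomorphism classes. A correction is needed, because $\Lambda_I$ can have non-commutative central extensions. The next theorem says that there is no other obstruction. Call a central extension of $LG$, or a character sheaf on $LG$, \emph{symmetric} if over $\kb$ it is commutative above $LT$ for every torus $T\subseteq G_{\K}$.

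\begin{theorem}\label{thm:main3}
Let $k$ be any perfect field and $A$ any abelian group.
\begin{itemize}
\item[(i)] The Picard groupoid of extensions of discrete $\gal_K$-modules $0\to A\to M\to\Lambda\to0$ is canonically equivalent to that of symmetric central extensions of $LG$ by $A$. Symmetric character sheaves on $LG$ are classified by $H^1(\gal_K,\dZ)$, and each has automorphism group $\dZ^{\gal_K}$.
\item[(ii)] The group $\CExt(LG,A)$ of all central extensions lies in an exact sequence
\[0\to\Ext^1_{\gal_K}(\Lambda,A)\to\CExt(LG,A)\xrightarrow{\ c\ }\Hom_{\gal_k}(\textstyle\bigwedge^2\Lambda_I,A).\]
The map $c$ is surjective if $k$ is algebraically closed.
\end{itemize}
\end{theorem}

The equivalence is explicit. Take a central extension $\tG$ of $G$ by a torus $C$. Then $L\tG$ is a central extension of $LG$ by $LC$, and we push it out along a homomorphism $LC\to X_*(C)_I\to A$. The theorem shows that every symmetric extension arises in this way.

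Now let $k$ be finite, and let $\sigma$ be the arithmetic Frobenius. We normalize class field theory so that uniformizers correspond to lifts of $\sigma$. The \emph{trace function} of a Weil sheaf is given by the action of $\sigma$ on its stalks. (One may equally use the geometric Frobenius in both places.) Put $G(K)^0=L^\circ G(k)$.

\begin{theorem}\label{thm:main4}
Suppose that $k$ is finite and $\ell\ne p$. Symmetric Weil character sheaves on $LG$ are classified by $H^1(W_K,\dZ)$, and the sheaf with parameter $\varphi$ has trace function $\chi_\varphi$. There is a commutative diagram with exact rows
\[\begin{tikzcd}[column sep=small]
0\ar[r]&H^1(\sigma^{\Z},\dZ^I)\ar[r]\ar[d,"\cong"]&H^1(W_K,\dZ)\ar[r]\ar[d,"\cong"]&H^1(I,\dZ)^\sigma\ar[r]\ar[d,"\cong"]&0\\
0\ar[r]&\Hom((\Lambda_I)^\sigma,\mql)\ar[r,"\kappa^*"]&\Hom_{\sm}\big(\tfrac{G(K)}{G'(K)},\mql\big)\ar[r]&\Hom_{\sm}\big(\tfrac{G(K)^0}{G'(K)},\mql\big)\ar[r]&0
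\end{tikzcd}\]
in which the middle arrow is \eqref{eq:classical}, and the right arrow is Theorem \ref{thm:main2} followed by the trace function.
\end{theorem}

Serre's isomorphism matches the filtration of the units with the upper ramification filtration $(I^r)$. It is natural to ask whether, for a suitable filtration of the group, the same holds for Theorem \ref{thm:main2}. This is true in the tame case and false in general, already for tori.

\begin{theorem}\label{thm:main5}
Suppose that $k$ is algebraically closed and $p>0$.
\begin{itemize}
\item[(i)] Let $G$ split over a tamely ramified extension, let $x$ be a point of its building, and let $r>0$. Then $\varphi|_{I^r}$ is trivial if and only if $\cL_\varphi$ is trivial on the Moy--Prasad subgroup $G_{x,r}$.
\item[(ii)] For every such $K$ there are a torus $T$ and a number $r>0$ with the following property. There is no closed subgroup $H\subseteq L^+T$ for which the sheaves $\cL_\varphi$ with $\varphi|_{I^r}$ trivial are exactly the pull-backs of character sheaves on $L^+T/H$.
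\end{itemize}
\end{theorem}

\noindent\textbf{Related works.}
The closest earlier results are those of \cite{DW23} and of Fu \cite{Fu25}. For tori over non-Archimedean local fields, Fu writes $\pi_1(L^+T)$ as a homology group and embeds ind-coherent sheaves on the stack of inertial parameters into sheaves on $LT$. Duality theorems for tori in residue characteristic $p>0$ are due to B\'egueri \cite{Beg80} and, for all perfect residue fields, to T.~Suzuki \cite{Suz20}. For $\G_m$ over a perfect residue field see also \cite{SY12} and, in equal characteristic, \cite[\S5]{Gui19}. Cunningham and Roe \cite{CR18} studied character sheaves on $LT$ over finite fields, where non-commutative extensions of the component group already appear. All of these works concern commutative groups, and we do not claim the case of tori in Theorems \ref{thm:main1}--\ref{thm:main4} as new. We do not extend Fu's categorical statement.

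The finite-dimensional analogue of Theorem \ref{thm:main2} is classical (see \cite{Kam09}). The role of $Z(\check G)$ is also familiar from local systems on $\mathrm{Bun}_G$ in the global theory (see for instance \cite{KSuz26}). Our use of extensions by tori follows the methods of Kottwitz \cite{Kot97} and Borovoi \cite{Bo98}. The last step in the proof of Theorem \ref{thm:main4} is modelled on Neukirch's description of the reciprocity map \cite{Neu99}.

Theorem \ref{thm:main5}(i) is a geometric form of Yu's theorem on tame tori \cite[\S7.10]{Yu09}. It was known that Moy--Prasad depth is not preserved for wild tori \cite{MP19}, and Mishra \cite{Mis25} responds by redefining the depth of a parameter. Theorem \ref{thm:main5}(ii) shows that one cannot instead redefine the filtration of $L^+T$.

\medskip
In \S\ref{sec:prel} we recall what we need about central extensions, loop groups and Serre's theory, and we construct the functor that underlies all the theorems. The theorems are proved in \S\ref{sec:proofs}. The proofs do not assume the case of tori. Appendix \ref{sec:app} contains a surjectivity statement for loop groups that the construction requires.

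\section{Preliminaries}\label{sec:prel}
\subsection{Notations and conventions}
A \emph{test algebra} is a $k$-algebra that is perfect if $p>0$ and reduced if $p=0$. A \emph{sheaf} is a sheaf on test algebras for the \'etale topology. We replace schemes by their perfections or reductions, which does not change their \'etale sites. Pro-algebraic groups are affine.

Galois modules are discrete. The letter $A$ denotes an abelian group, written additively, with trivial Galois action; it also denotes the associated constant sheaf. For $\mathfrak g=\gal_K$, $I$ or $W_K$, we write $\bExt_{\mathfrak g}(\Lambda,A)$ for the groupoid of extensions of $\mathfrak g$-modules of $\Lambda$ by $A$. It is a Picard groupoid under Baer sum. The group $H_1(I,\Lambda\otimes\widehat\Z)$ is the Pontryagin dual of
\[H^1(I,\Hom(\Lambda,\Q/\Z))=\Ext^1_I(\Lambda,\Q/\Z).\]

If $T\subseteq G$ is a maximal torus, $T'$ denotes its preimage in $G'$, so that $\Lambda_G=X_*(T)/X_*(T')$. The module $\Lambda_G$ is functorial for all homomorphisms of connected reductive groups, and $G\mapsto \Lambda_G$ preserves short exact sequences \cite[\S1]{Bo98}.

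\subsection{Central extensions and character sheaves}\label{sec:cext}
For a sheaf of groups $H$, let $\bCExt(H,A)$ be the Picard groupoid of central extensions of $H$ by $A$, that is, of multiplicative $A$-torsors on $H$. Let $\CExt(H,A)$ be its group of isomorphism classes.

Given such an extension $\cE$, we call a morphism $Y\to H$ \emph{liftable} if it lifts to $\cE$. The liftable morphisms form the kernel of the homomorphism $H(Y)\to H^1(Y,A)$. They therefore form a subgroup of $H(Y)$ that contains all commutators.

Over $\kb$, we call $H$ \emph{connected} if it is a filtered union of connected schemes.

\begin{lemma}\label{lem:basic}
Let $H$ be a connected group over $\kb$, and let $\cE$ be a central extension of $H$ by $A$.
\begin{itemize}
\item[(i)] $\cE$ has no non-trivial automorphisms. If it is trivial as a torsor, it has a unique splitting.
\item[(ii)] If $H$ is normal in $H_1$, a central extension of $H_1$ by $A$ that splits over $H$ is pulled back from $H_1/H$.
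\item[(iii)] If $H$ is pro-algebraic, then $\cE$ is induced from an extension by a finite subgroup of $A$. It splits if it is trivial as a torsor over a non-empty open subset.
\end{itemize}
\end{lemma}
\begin{proof}
Morphisms from $H$ or $H\times H$ to $A$ are constant. Hence $\Hom(H,A)=0$, and a section $s$ with $s(1)=1$ satisfies $s(x)s(y)s(xy)^{-1}=1$. This proves (i). The uniqueness persists after any base change, as $H$ is geometrically connected. So in (ii) the image of the splitting is normal, and we may divide by it.

In (iii), the torsor comes from a connected finite-dimensional quotient of $H$, which is normal. It is therefore a disjoint union of connected finite \'etale covers of the normal integral scheme $H$. The neutral component is the required extension by a finite group. A component with a rational section has degree one, which gives the last assertion.
\end{proof}

A \emph{fundamental group} of a connected group $H$ is a profinite abelian group $\pi_1(H)$ with an isomorphism
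\[\CExt(H,A)\cong\Hom_{\cts}(\pi_1(H),A),\]
natural in $A$. The functor $\CExt(H,-)$ is left exact, so by (iii) a fundamental group exists when $H$ is pro-algebraic. For $L^\circ G$, existence is part of Theorem \ref{thm:main1}. For a connected reductive group $\sP$ over $\kb$, the classification of isogenies by root data gives $\pi_1(\sP)=\Lambda_{\sP}\otimes I^t$.

If $H$ is connected and commutative, so that the commutator of any central extension is a constant map $H\times H\to A$, we recover Serre's fundamental group. For a commutative pro-algebraic group that need not be connected, put $\pi_1(H)=\pi_1(H^\circ)$. By \cite[\S\S5, 10]{Ser60}, a short exact sequence $0\to H_1\to H_2\to H_3\to0$ of such groups gives an exact sequence
\begin{equation}\label{eq:les}
0\to\pi_1(H_1)\to\pi_1(H_2)\to\pi_1(H_3)\to\pi_0(H_1)\to\pi_0(H_2).
\end{equation}

For a finite extension $\Omega\subseteq\ql$ of $\Q_\ell$, put $A_n=\Omega^\times/(1+\ell^n\cO_\Omega)$. Passing to torsors of bases, a rank one $\Omega$-local system is a compatible system of $A_n$-torsors. As usual, $\ql$-local systems are those defined over some $\Omega$. Thus the groupoid of character sheaves on any $H$ is $\varinjlim_\Omega\varprojlim_n\bCExt(H,A_n)$.

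By Baire's theorem, a continuous homomorphism from a profinite group to the $\ql$-points of an algebraic group over $\Q_\ell$ takes values in the $\Omega$-points for some $\Omega$ \cite[Lemma 2.1]{DW23}. Hence $\CS(H)=\Hom_{\cts}(\pi_1(H),\mql)$ whenever $H$ is connected and has a fundamental group. The Galois side has a similar description.

\begin{lemma}\label{lem:ladic}
For $\mathfrak g=\gal_K$, $I$ or $W_K$, the groupoid of continuous cocycles $\mathfrak g\to\dZ$, with morphisms given by the coboundary action of $\dZ$, is equivalent to $\varinjlim_\Omega\varprojlim_n\bExt_{\mathfrak g}(\Lambda,A_n)$.
\end{lemma}
\begin{proof}
A cocycle $\varphi$ takes values in $\Hom(\Lambda,\Omega^\times)$ for some $\Omega$; for $W_K$, use that it is generated by $I$ and one more element. Send $\varphi$ to the modules $M_n=A_n\oplus\Lambda$ with action
\[w(a,\lambda)=(a+\varphi(w)(w\lambda),\,w\lambda).\]
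This is fully faithful because $\varprojlim\Hom(\Lambda,A_n)=\Hom(\Lambda,\Omega^\times)$. For any compatible system $(M_n)$, the limit is an extension of $\Lambda$ by $\Omega^\times$. Since $\Lambda$ is finitely generated and $\mql$ is divisible, it splits as an extension of abelian groups after enlarging $\Omega$. A splitting puts $(M_n)$ in the form above.
\end{proof}

\subsection{Loop groups and parahoric subgroups}\label{sec:loop}
Let $\cO$ be the ring of integers of $K$ and $\varpi$ a uniformizer. For a test algebra $R$, put $\cO_R=R[[\varpi]]$ in equal characteristic (after fixing a coefficient field) and $\cO_R=W(R)\otimes_{W(k)}\cO$ in mixed characteristic. For affine schemes $Y/K$ and $\mathcal Y/\cO$, set $LY(R)=Y(\cO_R[1/\varpi])$ and $L^+\mathcal Y(R)=\mathcal Y(\cO_R)$.

We state the following facts for $k=\kb$. Then $G$ is quasi-split. Fix a maximal split torus $S$, its centralizer $T$, and the unipotent radicals $N^\pm$ of two opposite Borel subgroups containing $T$. We may assume that the parahoric models we consider come from the apartment of $S$.

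\begin{itemize}
\item[(L1)] The Kottwitz homomorphism is a surjective morphism $\kappa:LG\to\Lambda_I$ whose kernel $L^\circ G$ is connected. It is functorial in $G$ and equals $\val_E$ for $G=\Res_{E/K}\G_m$. For a torus, $L^\circ T=L^+T$. See \cite[\S7]{Kot97}, \cite[Ch.~11]{KP23}, \cite[Thm.~0.1]{PR08} and \cite[\S1.4]{Zhu17}.

\item[(L2)] A parahoric model $\cP$ contains the connected N\'eron model $\mathcal T$ of $T$. It also contains smooth models $\cN^\pm$ of $N^\pm$, normalized by $\mathcal T$, with connected unipotent fibres. These are unchanged by central extensions of $G$. The product map $\cN^-\times\mathcal T\times\cN^+\to\cP$ is an open immersion. For an Iwahori model $\cB$ it gives an isomorphism of schemes
\[L^+\cN^-\times L^+T\times L^+\cN^+\cong L^+\cB.\]
See \cite[\S4.6]{BT84} and \cite[Ch.~8]{KP23}.

\item[(L3)] The quotient sheaf $\Fl=L^\circ G/L^+\cB$ is the filtered union of the Schubert varieties $\Fl_w$, indexed by the affine Weyl group. These are (perfections of) projective varieties. The points of $\Fl_w$ are the alcoves in relative position at most $w$ from the base alcove. The Demazure resolution of $\Fl_w$ is a proper surjection, with geometrically connected fibres, from an iterated $\mathbb P^1$-bundle. See \cite[\S8]{PR08}, \cite[\S1.4]{Zhu17} and \cite[\S9]{BS17}.
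\end{itemize}

For general $k$, the map $\kappa$ descends to a morphism from $LG$ to the \'etale $k$-group $\Lambda_I$. By (L1), composition with $\kappa$ gives
\begin{equation}\label{eq:hom}
\Hom_{\gal_K}(\Lambda,A)\xrightarrow{\ \cong\ }\Hom(LG,A).
\end{equation}

\subsection{Serre's local class field theory}\label{sec:serre}
For a finite separable extension $F/\K$, let $U_F\supseteq U_F^1\supseteq U_F^2\supseteq\cdots$ be the unit groups of $F$, viewed as pro-algebraic groups over $\kb$. We use the following results of \cite[\S\S2--3]{Ser61}.

Let $E/F$ be a finite abelian extension. The norm $U_E\to U_F$ is surjective, and $\gamma\mapsto\gamma(\varpi_E)/\varpi_E$ identifies $\gal(E/F)$ with the component group of its kernel. The resulting extensions of $U_F$ by the groups $\gal(E/F)$ define an isomorphism
\[\theta_F:\pi_1(U_F)\xrightarrow{\ \cong\ }\gal_F^{\ab}.\]
For real $s>0$, it maps $\pi_1(U_F^{\lceil s\rceil})$ onto the image of the ramification group $\gal_F^s$. Since $\theta_F$ is injective, every central extension of $U_F$ by $A$ splits after pull-back along some norm $U_E\to U_F$.

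\subsection{The central extension attached to a Galois module}\label{sec:phi}
Here $k$ is any perfect field. Let $e=(0\to A\to M\to\Lambda\to0)$ be an extension of $\gal_K$-modules. A \emph{presentation} of $e$ is a central extension $1\to C\to\tG\to G\to1$ by a $K$-torus, together with an equivariant map $u:\Lambda_{\tG}\to M$ over $\Lambda$.

Presentations exist. Choose a Galois lattice $P$ and a map $u:P\to M$ such that $P\to\Lambda$ is onto. For a maximal $K$-torus $T$ of $G$, let $\tT$ be the torus with $X_*(\tT)=X_*(T)\times_\Lambda P$. Map $T'$ to $\tT$ by $\lambda\mapsto(\lambda,0)$, and put $\tG=(G'\rtimes\tT)/T'$, with $T'$ embedded antidiagonally. Since $G=(G'\rtimes T)/T'$, the group $\tG$ is a central extension of $G$ by the torus $\ker(\tT\to T)$, and $\Lambda_{\tG}=P$.

Given a presentation, $L\tG$ is a central extension of $LG$ by $LC$ (Proposition \ref{prop:surj}). The map $u$ sends $X_*(C)$ to $A$, so \eqref{eq:hom} gives a homomorphism $u\kappa:LC\to A$. Define
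\[\Phi(e)=(L\tG\times A)\big/\{(z,-u\kappa(z)):z\in LC\}.\]

Let $(\tG_1,u_1)$ and $(\tG_2,u_2)$ be two presentations, and put $\tG_{12}=\tG_1\times_G\tG_2$. The map $d=u_1-u_2$ on $\Lambda_{\tG_{12}}$ takes values in $A$. The formula
\[[g_1,a]\mapsto[g_2,\,a+d\kappa(g_1,g_2)],\qquad(g_1,g_2)\in L\tG_{12},\]
is a well-defined isomorphism between the two extensions. These isomorphisms are transitive, by the functoriality of $\kappa$ on the triple fibre product. So $\Phi(e)$ is canonically independent of the presentation, and we obtain a functor
\[\Phi:\bExt_{\gal_K}(\Lambda,A)\to\bCExt(LG,A).\]

\begin{proposition}\label{prop:phi}
The functor $\Phi$ has the following properties.
\begin{itemize}
\item[(i)] It is compatible with Baer sums, push-out in $A$, algebraic extensions of $k$, and pull-back along homomorphisms of connected reductive groups.
\item[(ii)] Every $\Phi(e)$ is symmetric.
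\item[(iii)] If $e$ is pulled back from an extension $\bar e=(0\to A\to\bar M\to\Lambda_I\to0)$ of $\gal_k$-modules, then canonically $\Phi(e)\cong\kappa^*\bar e$.
\item[(iv)] It is fully faithful.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Presentations of $e_1$ and $e_2$ give the presentation $(\tG_1\times_G\tG_2,u_1+u_2)$ of $e_1+e_2$. Presentations can likewise be pushed out, base changed and pulled back.

(ii) By (i) we may assume that $G$ is a torus. Then so is $\tG$, and $\Phi(e)$ is commutative.

(iii) The map $u$ induces $\bar u:(\Lambda_{\tG})_I\to\bar M$. The homomorphism $\Phi(e)\to\bar M$ given by $[g,a]\mapsto\bar u\kappa(g)+a$ is a map of extensions over $\kappa$.

(iv) As $\Phi$ is additive, it suffices to show that it is bijective on automorphisms of the trivial extension and injective on isomorphism classes. The first statement is \eqref{eq:hom}. If $\Phi(e)$ splits, then $u\kappa:LC\to A$ extends to a homomorphism on $L\tG$. By \eqref{eq:hom}, $u|_{X_*(C)}$ extends to an equivariant map $h:\Lambda_{\tG}\to A$. Then $u-h$ factors through $\Lambda$ and splits $e$.
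\end{proof}

Let $T=\Res_{F/K}\G_m$. Then $X_*(T)=\Z[\gal_K/\gal_F]$; let $\lambda_F$ be the trivial coset. Shapiro's lemma identifies the class of an extension $e$ of $X_*(T)$ by $A$ with the homomorphism
\begin{equation}\label{eq:shapiro}
\eta:\gal_F\to A,\qquad\eta(w)=wm-m,
\end{equation}
where $m\in M$ lifts $\lambda_F$. The same holds for Weil groups. The norm from $\Res_{E/K}\G_m$ sends $\lambda_E$ to $\lambda_F$, so pull-back along it restricts $\eta$ to $\gal_E$.

\begin{lemma}\label{lem:serre}
If $k=\kb$, the restriction of $\Phi(e)$ to $L^+T=U_F$ is classified by $-\eta\circ\theta_F$.
\end{lemma}
\begin{proof}
Let $\eta$ factor through $\gal(E/F)$, with $E/F$ finite abelian. The norm $\Res_{E/K}\G_m\to T$ and the map $u(w\lambda_E)=wm$ form a presentation; let $C$ be the kernel of the norm. An element $\gamma\in\gal(E/F)$ defines an automorphism of the torus $\Res_{E/K}\G_m$, which sends $\lambda_E$ to $\gamma^{-1}\lambda_E$. Apply the functoriality of $\kappa$ to the homomorphism $y\mapsto\gamma(y)/y$ from this torus to $C$. We get $u\kappa(\gamma(\varpi_E)/\varpi_E)=\gamma^{-1}m-m=-\eta(\gamma)$. The claim follows from the definition of $\theta_F$.
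\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main1}}
In this subsection $k=\kb$, and the notation is that of \S\ref{sec:loop}. We first show that a central extension is determined by its restriction to $L^+T$. We then determine which restrictions occur.

\begin{lemma}\label{lem:unip}
The inclusions $LN^\pm\to L^\circ G$ are liftable for every central extension of $L^\circ G$. The inclusions $L^+\cN^\pm\to L^+\cP$ are liftable for every central extension of $L^+\cP$.
\end{lemma}
\begin{proof}
Choose $t\in S(\cO)$ such that $a(t)\not\equiv1\pmod\varpi$ for every relative root $a$. On both fibres of $\cN^\pm$, the element $t$ acts semisimply and fixes no non-zero vector of the Lie algebra. By \cite[9.1, 9.3]{Bor91}, the map $n\mapsto ntn^{-1}t^{-1}$ is an automorphism of each fibre as a variety. By the fibral criterion it is an automorphism of the smooth scheme $\cN^\pm$. So each of the inclusions is the commutator of a morphism with the constant morphism $t$, and commutators are liftable.
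\end{proof}

\begin{proposition}\label{prop:inj}
For $H=L^+\cP$ or $H=L^\circ G$, the restriction map $\CExt(H,A)\to\CExt(L^+T,A)$ is injective.
\end{proposition}
\begin{proof}
Let $\cE$ split over $L^+T$. If $H=L^+\cP$, then by Lemma \ref{lem:unip} the open immersion $L^+\cN^-\times L^+T\times L^+\cN^+\to H$ is liftable. So $\cE$ splits by Lemma \ref{lem:basic}(iii).

Let $H=L^\circ G$. By the first case $\cE$ splits over $L^+\cB$, so it is the pull-back of the $A$-torsor $\cE/L^+\cB$ on $\Fl$. This torsor is trivial on the Demazure resolution of $\Fl_w$, which is normal and simply connected. A trivialization descends to $\Fl_w$, because the resolution is proper and surjective with geometrically connected fibres. The sections over the various $\Fl_w$ that pass through the base point of $\cE/L^+\cB$ are unique, so they glue. Thus $\cE$ is a trivial torsor, and Lemma \ref{lem:basic}(i) applies.
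\end{proof}

Let $T^+$ be the pro-unipotent radical of $L^+T$.

\begin{proposition}\label{prop:sc}
Suppose that $G$ is semisimple and simply connected.
\begin{itemize}
\item[(i)] Every central extension of $LG$ by $A$ splits.
\item[(ii)] Every central extension of $L^+\cB$ by $A$ splits over $T^+$.
\item[(iii)] For every $\cP$, the map $\pi_1(L^+\cP)\to\pi_1(\sP)$ is an isomorphism.
\end{itemize}
\end{proposition}
\begin{proof}
We prove (i) and (ii) together. For (i) it suffices, by Proposition \ref{prop:inj}, to show that the inclusion of $L^+T$ is liftable.

\smallskip\noindent\textbf{Step 1: Reduction to rank one.}
For a simple relative root $a$, let $G_a$ be the subgroup generated by the root groups of $\pm a$, and put $T_a=T\cap G_a$. Then $T=\prod_aT_a$, so it suffices to lift each factor. The group $L^+\cB$ contains the Iwahori subgroup of $G_a$ attached to an alcove in the apartment of $T_a$. Moreover $G_a$ is $\Res_{F/K}\mathrm{SL}_2$ or $\Res_{F/K}\mathrm{SU}_3$ for a finite separable extension $F/K$ \cite[\S4.1]{BT84}.

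We may therefore assume that $G$ is $\mathrm{SL}_2$ or $\mathrm{SU}_3$ over $F$, with $T$ diagonal. We may also choose the alcove, since the normalizer of $T$ preserves $T^+$ and permutes the alcoves transitively.

In both groups the upper left entry identifies $T(F)$ with the multiplicative group of a field. A matrix lies in $N^-TN^+$ exactly when this entry is invertible, and the entry is then its $T$-component. Lemma \ref{lem:unip} and (L2) give the following principle.
\begin{itemize}
\item[$(*)$] Let $x_\pm:Y\to LN^\pm$ be morphisms such that the upper left entry $\tau$ of $x_+x_-$ is invertible. Then $\tau:Y\to LT$ is liftable in case (i). If $x_\pm$ take values in $L^+\cB$, it is liftable in case (ii).
\end{itemize}

\noindent\textbf{Step 2: $\mathrm{SL}_2$.}
For $y\in U_F$, the product $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\y-1&1\end{smallmatrix}\right)$ has upper left entry $y$. Both factors lie in the standard Iwahori subgroup when $y\in U_F^1$. So $(*)$ proves both statements.

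\smallskip\noindent\textbf{Step 3: $\mathrm{SU}_3$.}
Let $E/F$ be the separable quadratic extension defining the group. It is ramified, possibly wildly. We use the Hermitian form with antidiagonal entries $1,1,1$. Then $L^+T=U_E$, $T^+=U_E^1$, and $N^\pm$ consist of the matrices
\[x_+(b,v)=\begin{pmatrix}1&-\bar b&v\\0&1&b\\0&0&1\end{pmatrix},\qquad x_-(b,v)={}^tx_+(b,v),\qquad v+\bar v+b\bar b=0.\]
Every $v\in E$ occurs, since the norm $E\to F$ is surjective. The root groups are filtered by $\val_E(v)$. The alcoves correspond to the integers $m$, the Iwahori subgroup being given by $\val_E(v)\ge m$ on $N^+$ and $\val_E(v)\ge1-m$ on $N^-$ (see \cite[\S1.15]{Tit79} or \cite[\S4.2]{BT84}).

Choose $\delta\in E^\times$ of trace zero and take $m=\val_E(\delta)$. Choose $b_0\in E$ such that $x_-(b_0,\varpi_E\delta^{-1})$ is defined. For $y\in U_F$ and $s\in\cO_F$, the products
\[x_+(0,\delta)\,x_-(0,(y-1)\delta^{-1})\qquad\text{and}\qquad x_+(0,s\delta)\,x_-(b_0,\varpi_E\delta^{-1})\]
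have upper left entries $y$ and $1+s\varpi_E$. If $y\in U_F^1$, all four factors lie in the Iwahori subgroup. Here we regard $y$ and $s$ as variable points of the $k$-schemes $U_F$ and $\cO_F$.

By $(*)$, the morphism $(y,s)\mapsto y(1+s\varpi_E)$ is liftable on $U_F\times\cO_F$ in case (i), and on $U_F^1\times\cO_F$ in case (ii). Since $\cO_E=\cO_F\oplus\cO_F\varpi_E$, it maps these schemes isomorphically onto $U_E$ and $U_E^1$. This proves (i) and (ii).

\smallskip\noindent\textbf{Step 4: Proof of (iii).}
Choose $\cB$ with $L^+\cB\subseteq L^+\cP$. The kernel of $L^+\cP\to\sP$ is connected and lies in the pro-unipotent radical $L^+\cN^-\times T^+\times L^+\cN^+$ of $L^+\cB$. By (ii) and Lemma \ref{lem:unip}, every central extension of $L^+\cP$ splits over this kernel. By Lemma \ref{lem:basic}(i) and (ii), it descends uniquely to $\sP$.
\end{proof}

Write $\Phi^\circ(e)$ for the restriction of $\Phi(e)$ to $L^\circ G$. The following is a more precise form of Theorem \ref{thm:main1}(i).

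\begin{theorem}\label{thm:precise}
For every $G$ and $A$, the following sequences are exact:
\begin{gather}
0\to\Ext^1_\Z(\Lambda_I,A)\to\Ext^1_I(\Lambda,A)\xrightarrow{\Phi^\circ}\CExt(L^\circ G,A)\to0,\label{eq:seq1}\\
0\to\CExt(L^\circ G,A)\to\CExt(L^+T,A)\to\CExt(L^+T',A).\label{eq:seq2}
\end{gather}
\end{theorem}
\begin{proof}
\textbf{Step 1: The kernel of $\Phi^\circ$.}
The first map in \eqref{eq:seq1} is injective, since an equivariant map from $\Lambda$ to a trivial module factors through $\Lambda_I$. Its image is killed by $\Phi^\circ$, by Proposition \ref{prop:phi}(iii).

Suppose that $\Phi^\circ(e)$ splits. Then $\Phi(e)\cong\kappa^*\bar e$ for a central extension $\bar e$ of $\Lambda_I$, by Lemma \ref{lem:basic}(ii). This extension is commutative, because $\Phi(e)$ is symmetric and $LT\to\Lambda_I$ is onto. By Proposition \ref{prop:phi}(iii) and (iv), $e$ is the pull-back of $\bar e$.

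\smallskip\noindent\textbf{Step 2: Surjectivity for a torus.}
Let $\cE$ be a central extension of $L^+T$. For a splitting field $E$, put $\tT=\Res_{E/K}T_E$. The norm $\tT\to T$ is surjective on cocharacters, so its kernel $C$ is a torus. The group $L^+\tT$ is a power of $U_E$. By \S\ref{sec:serre}, after enlarging $E$ the norm lifts to a homomorphism $s:L^+\tT\to\cE$.

The map $L^+\tT\to L^+T$ is surjective (Proposition \ref{prop:surj}) with kernel $J=LC\cap L^+\tT$. So $\cE$ is the push-out of $L^+\tT$ along $s|_J:J\to A$. This homomorphism factors through
\[J/L^+C=\ker\big(X_*(C)_I\to X_*(\tT)_I\big).\]
As $X_*(\tT)$ is a permutation module, $X_*(\tT)_I$ is free, and this kernel is a direct summand of $X_*(C)_I$. Hence $s|_J$ extends to a map $h:X_*(C)_I\to A$. Let $e$ be the push-out of $0\to X_*(C)\to X_*(\tT)\to X_*(T)\to0$ along $h$. Then $\tT$ gives a presentation of $e$, and $\Phi^\circ(e)\cong\cE$.

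\smallskip\noindent\textbf{Step 3: The general case.}
The first map of \eqref{eq:seq2} is injective by Proposition \ref{prop:inj}. The composite is zero by Proposition \ref{prop:sc}(i), since $L^+T'\to L^\circ G$ factors through $LG'$.

Let $\cE\in\CExt(L^+T,A)$ become trivial on $L^+T'$. By Step 2, $\cE=\Phi^\circ(e_T)$ for some $e_T\in\Ext^1_I(X_*(T),A)$. The group $I$ permutes the simple coroots, so $X_*(T')_I$ is free. By Step 1 for $T'$, the restriction of $e_T$ to $X_*(T')$ splits. The sequence $0\to X_*(T')\to X_*(T)\to\Lambda\to0$ now shows that $e_T$ comes from some $e\in\Ext^1_I(\Lambda,A)$. By functoriality, $\cE$ is the restriction of $\Phi^\circ(e)$. This proves both the exactness of \eqref{eq:seq2} and the surjectivity of $\Phi^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By \eqref{eq:seq2}, the cokernel of $\pi_1(L^+T')\to\pi_1(L^+T)$ is a fundamental group of $L^\circ G$. Taking $A=\Q/\Z$ in \eqref{eq:seq1} identifies its Pontryagin dual with $\Ext^1_I(\Lambda,\Q/\Z)$. This proves (i).

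For (ii), consider
\[0\to\CExt(L^\circ G,A)\to\CExt(L^+\cP,A)\to\CExt(L^+\cP',A).\]
The first map is injective by Proposition \ref{prop:inj}, and the composite is zero by Proposition \ref{prop:sc}(i). Let $\cE$ be in the kernel of the second map. By \eqref{eq:seq2}, some extension of $L^\circ G$ agrees with $\cE$ on $L^+T$. By Proposition \ref{prop:inj} it agrees with $\cE$ on $L^+\cP$. So the sequence is exact, and dually so is
\[\pi_1(L^+\cP')\to\pi_1(L^+\cP)\to\pi_1(L^\circ G)\to0.\]
The first group is $\Lambda_{\sP'}\otimes I^t$ by Proposition \ref{prop:sc}(iii). The groups $\sP'$ and $\sP$ have cocharacter lattices $X_*(T')^I\subseteq X_*(T)^I$ and the same coroots. Hence $\Lambda_{\sP'}\to\Lambda_{\sP}$ is injective. As $I^t$ is torsion-free, the composite $\pi_1(L^+\cP')\to\pi_1(L^+\cP)\to\pi_1(\sP)$ is injective, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
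Lemma \ref{lem:ladic} and the functor $\Phi^\circ$ define a homomorphism $H^1(I,\dZ)\to\CS(L^\circ G)$, functorial in $G$.

Let $(\cE_n)$ be a character sheaf on $L^\circ G$. The groups $\Ext^1_\Z(\Lambda_I,A_n)$ are finite. By \eqref{eq:seq1}, the classes $e_n$ with $\Phi^\circ(e_n)\cong\cE_n$ form an inverse system of non-empty finite sets. Choose a compatible family of classes, together with representatives and transition isomorphisms. The isomorphisms $\Phi^\circ(e_n)\cong\cE_n$ are compatible, since these extensions have no automorphisms. This proves surjectivity.

Suppose that $(e_n)$ is a compatible system and that every $\Phi^\circ(e_n)$ splits. By \eqref{eq:seq1}, $e_n$ is pulled back from an extension of $\Lambda_I$, which must be $(M_n)_I$. The limit of these is an extension of $\Lambda_I$ by $\Omega^\times$, and it splits after enlarging $\Omega$. This proves injectivity.

Finally, apply $\Hom_{\cts}(-,\mql)$ to Theorem \ref{thm:main1}(ii), and note that
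\[\Hom_{\cts}(\Lambda_{\sP'}\otimes I^t,\mql)=\Hom_{\cts}\big(I^t,Z(\check\sP')(\ql)\big).\]
Only exactness on the right needs an argument. We saw that $\pi_1(\sP')$ is a closed subgroup of $\pi_1(\sP)$. The $\ell$-primary part of the latter is a finitely generated $\Z_\ell$-module, so continuous $\ell$-adic characters of closed subgroups extend to it \cite[Prop.~A.1]{DW23}. Pulling back an extension to $\pi_1(L^+\cP)$ finishes the proof. \qed

\begin{remark}\label{rk:DW}
The correspondence for tori in \cite[Thm.~3.4]{DW23} is characterized by functoriality and by its value on induced tori, where it is given by Serre's isomorphism and Shapiro's lemma. By Lemma \ref{lem:serre}, ours agrees with it up to a global inversion, which depends on the sign chosen for $\theta_F$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main3}}
\textbf{Step 1: $k$ algebraically closed.}
Let $\cE$ be a central extension of $LG$. By \eqref{eq:seq1} there is an $e$ such that $\cE-\Phi(e)$ splits over $L^\circ G$. By Lemma \ref{lem:basic}(ii),
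\[\cE\cong\Phi(e)+\kappa^*\mathcal F\]
for a central extension $\mathcal F$ of $\Lambda_I$. Let $c(\cE):\bigwedge^2\Lambda_I\to A$ be the commutator pairing of $\mathcal F$.

Let $t_1,t_2$ be points of the loop group of a torus in $G$. As $\Phi(e)$ is symmetric, the commutator of their lifts to $\cE$ is $c(\cE)(\kappa t_1,\kappa t_2)$. For a maximal torus $T$, the map $LT\to\Lambda_I$ is onto. Hence $c(\cE)$ depends only on $\cE$, is additive in $\cE$, and vanishes exactly when $\cE$ is symmetric. In that case $\mathcal F$ is commutative, and $\cE$ is in the essential image of $\Phi$ by Proposition \ref{prop:phi}(iii).

To see that $c$ is onto, write $\Lambda_I$ as a direct sum of cyclic groups with generators $\lambda_i$. An alternating form $\beta$ is the commutator pairing of the bilinear cocycle
\[\Big(\sum x_i\lambda_i,\sum y_j\lambda_j\Big)\mapsto\sum_{i<j}x_iy_j\,\beta(\lambda_i,\lambda_j).\]

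\noindent\textbf{Step 2: Descent.}
For general $k$, put $c(\cE)=c(\cE_{\kb})$. This is Galois invariant, by its description through commutators. In view of Proposition \ref{prop:phi}, it remains to show that a symmetric $\cE$ is in the essential image of $\Phi$.

By Step 1, $\cE_{\kb}\cong\Phi(e_0)$ for an extension $e_0$ of $I$-modules. A presentation exhibits $e_0$ as a push-out of an extension of finitely generated $I$-modules. Choose a finite Galois extension $E/K$ splitting $G$ such that $I\cap\gal_E$ acts trivially on these modules. Let $K_1$ be the maximal unramified subextension of $E/K$, with residue field $k_1$. Since $I/(I\cap\gal_E)=\gal(E/K_1)$, the extension $e_0$ is the restriction of an extension $e_1$ of $\gal_{K_1}$-modules.

The extension $\mathcal D=\cE_{k_1}-\Phi(e_1)$ splits over $\kb$. Its splitting over $(L^\circ G)_{\kb}$ is unique, hence Galois invariant, hence defined over $k_1$. So $\mathcal D$ is pulled back from an extension of \'etale $k_1$-groups of $\Lambda_I$ by $A$. This extension is commutative because $\mathcal D$ is symmetric. By Proposition \ref{prop:phi}(iii), $\cE_{k_1}\cong\Phi(e_2)$ for an extension $e_2$ of $\gal_{K_1}$-modules.

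The construction of $\Phi$ over $k_1$ is canonical, so it commutes with twisting by $\gal(k_1/k)$. By full faithfulness, the descent datum on $\cE_{k_1}$ gives one on $e_2$. That is, it extends the Galois action on $e_2$ to $\gal_K$. For the resulting extension $e$, the isomorphism $\cE_{k_1}\cong\Phi(e)_{k_1}$ respects the descent data, so $\cE\cong\Phi(e)$.

The statement about character sheaves follows by taking $A=A_n$ and applying Lemma \ref{lem:ladic}. \qed

\subsection{Proof of Theorem \ref{thm:main4}}
Choose $w\in W_K$ above $\sigma$, so that $W_K=I\rtimes w^\Z$. Let $e$ be an extension of $I$-modules of $\Lambda$ by $A$. Extending the action to $W_K$ amounts to giving an isomorphism from the twist ${}^we$ to $e$. By transport of structure, $\Phi({}^we)={}^\sigma\Phi(e)$. So by full faithfulness it amounts to giving a Weil structure on $\Phi(e)$. Theorem \ref{thm:main3} over $\kb$ and Lemma \ref{lem:ladic} now give the classification. The isomorphisms in Proposition \ref{prop:phi}(i) and (iii) are canonical, so they respect Weil structures.

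Let $t_\varphi$ be the trace function of the sheaf with parameter $\varphi$. It is a character of $G(K)$, functorial in $G$. Its image in $A_n$ is $g\mapsto\sigma(\tilde g)\tilde g^{-1}$, where $\tilde g$ is any lift of $g$ to the central extension by $A_n$. We prove that $t_\varphi=\chi_\varphi$.

\smallskip\noindent\textbf{Step 1: Reduction to induced tori.}
Take a $z$-extension $\tG\to G$, that is, a central extension by an induced torus such that $\tG$ has derived group $G'$. Put $D=\tG/G'$. Then $\tG(K)\to G(K)$ is onto and $\Lambda_{\tG}=X_*(D)$. By definition, the pull-back of $\chi_\varphi$ to $\tG(K)$ comes from the character of $D(K)$ whose parameter is the image of $\varphi$. By functoriality, $t_\varphi$ is related in the same way to the trace function on $D(K)$. So we may assume that $G=T$ is a torus.

Embed $T$ in an induced torus $T_1$. The character $\chi_\varphi$ extends to a smooth character of $T_1(K)$. Since the Langlands correspondence for tori is bijective and functorial, $\varphi$ comes from a parameter of $T_1$. So we may assume that $T=\Res_{F/K}\G_m$. Then $\varphi$ corresponds to a character $\eta$ of $W_F$ as in \eqref{eq:shapiro}, and $\chi_\varphi$ is the character of $F^\times$ that class field theory attaches to $\eta$ \cite[\S7.5]{Yu09}.

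\smallskip\noindent\textbf{Step 2: Reduction to an unramified parameter.}
Uniformizers generate $F^\times$, so it suffices to compare the two characters at an arbitrary uniformizer $\varpi_F$. Choose $j\ge1$ such that $\chi_\varphi$ is trivial on $1+\varpi_F^j\cO_F$. Let $E/F$ be the totally ramified abelian extension with norm group $\varpi_F^\Z(1+\varpi_F^j\cO_F)$. Then $\varpi_F$ is the norm of a uniformizer of $E$, and $\eta|_{W_E}$ is unramified. Pulling back along the norm, we may assume that $\eta$ is unramified.

\smallskip\noindent\textbf{Step 3: The unramified case.}
Let $f$ be the residue degree of $F/K$, so that $X_*(T)_I=\Z[\sigma^\Z/\sigma^{f\Z}]$. Work with coefficients in $A_n$. By Shapiro's lemma, $e$ is pulled back from an extension $\bar e$ of $\sigma^\Z$-modules of $X_*(T)_I$ by $A_n$. In $\bar e$, a lift $m$ of $\lambda_F$ satisfies $\sigma^fm-m=\eta(\sigma^f)$. We have $\Phi(e)=\kappa^*\bar e$ and $\kappa(\varpi_F)=\sum_{i=0}^{f-1}\sigma^i\lambda_F$. Therefore, in $A_n$,
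\[t_\varphi(\varpi_F)=(\sigma-1)\sum_{i=0}^{f-1}\sigma^im=\sigma^fm-m=\eta(\sigma^f)=\chi_\varphi(\varpi_F).\]
As $n$ is arbitrary, $t_\varphi=\chi_\varphi$.

\smallskip\noindent\textbf{Step 4: The diagram.}
The top row is the inflation-restriction sequence. It is exact on the right by the first paragraph of this proof. The bottom row is exact because $\kappa:G(K)\to(\Lambda_I)^\sigma$ is surjective \cite[\S7.7]{Kot97} with open kernel $G(K)^0$.

The left arrow is the identification $\Hom(\Lambda_I,\mql)_\sigma=\Hom((\Lambda_I)^\sigma,\mql)$. For an unramified $\varphi$, Proposition \ref{prop:phi}(iii) gives $t_\varphi(g)=\varphi(\sigma)(\kappa(g))$, so the left square commutes. A $\sigma$-invariant character sheaf on $L^\circ G$ has a unique multiplicative Weil structure, by Lemma \ref{lem:basic}(i). So the right arrow is well defined and the right square commutes. The left and middle arrows are bijective, hence so is the right one. \qed

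\subsection{Proof of Theorem \ref{thm:main5}}
Let $T\subseteq G$ be as in \S\ref{sec:loop}. Let $E/K$ be a finite Galois extension splitting $T$, with group $\Gamma$ and Herbrand function $\psi$. Put $X=X_*(T)$. For $r>0$ put
\[V=X\otimes U_E^{\lceil\psi(r)\rceil}\ \subseteq\ X\otimes U_E=L^+(\Res_{E/K}T_E).\]
By Proposition \ref{prop:phi}(i) and Lemma \ref{lem:serre}, the pull-back $\Nm^*\cL_\varphi$ to $X\otimes U_E$ corresponds, through $\theta_E$ and up to inversion, to the homomorphism $\varphi|_{\gal_E}$. Since $\gal_E^{\psi(r)}=I^r\cap\gal_E$, the results of \S\ref{sec:serre} give
\begin{equation}\label{eq:depth}
\varphi\text{ is trivial on }I^r\cap\gal_E\iff\Nm^*\cL_\varphi\text{ is trivial on }V.
\end{equation}

\begin{proof}[Proof of (i)]
Choose $S$ so that its apartment contains $x$, and take $E/K$ tame. Then $I^r\subseteq\gal_E$ and $\psi(r)=r|\Gamma|$. The Moy--Prasad subgroup of $T$ is $T_r=V^\Gamma$. Multiplication by $|\Gamma|$ is an automorphism of $V$, so $\Nm:V\to T_r$ has a section. By \eqref{eq:depth}, $\varphi|_{I^r}$ is trivial if and only if $\cL_\varphi$ is trivial on $T_r$.

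As a scheme, $G_{x,r}$ is the product of $G_{x,r}\cap LN^-$, $T_r$ and $G_{x,r}\cap LN^+$. By Lemma \ref{lem:unip}, $\cL_\varphi$ is trivial on $T_r$ if and only if it is trivial on $G_{x,r}$.
\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Step 1: The torus.}
Pull back the isogeny $y\mapsto y^{p^2}-y$ of $\G_a$ along $U_K=\G_m\times U_K^1\to U_K^1/U_K^2=\G_a$. By \S\ref{sec:serre}, this defines an extension $E/K$ with group $\Gamma\cong(\Z/p)^2$ and a single ramification break, at $1$. Take $r=1+p^{-2}$. Then $\psi(r)=2$ and $I^r\subseteq\gal_E$.

Let $Q=\Z[\Gamma]/\Z\cdot\sum_\gamma\gamma$, and let $T$ be the torus with $X=Q\otimes Q$. Thus $V=X\otimes U_E^2$. Shifting dimension twice with $0\to\Z\to\Z[\Gamma]\to Q\to0$ gives an isomorphism of Tate cohomology groups
\begin{equation}\label{eq:shift}
\widehat H^{-1}(\Gamma,X\otimes B)\cong H^1(\Gamma,B),
\end{equation}
natural in the $\Gamma$-module $B$.

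\smallskip\noindent\textbf{Step 2: The kernel of $\Nm|_V$ is disconnected.}
By Hilbert's Theorem 90 and the valuation sequence, $H^1(\Gamma,\cO_E^\times)$ is cyclic of order $p^2$. It is generated by the cocycle $\gamma\mapsto\gamma(\varpi_E)/\varpi_E$, which takes values in $U_E^1$. The $p$-th power of this cocycle takes values in $U_E^2$ and has non-zero class. By \eqref{eq:shift}, the map
\[\widehat H^{-1}(\Gamma,V(k))\to\widehat H^{-1}(\Gamma,X\otimes\cO_E^\times)\cong\Z/p^2\]
is non-zero. The target is the quotient of $\ker(\Nm|_{X\otimes U_E})$ by the closed subgroup $\sum_\gamma(\gamma-1)(X\otimes U_E)$. So $\ker(\Nm|_V)$ has a proper closed subgroup of finite index, and is disconnected. By \eqref{eq:les},
\begin{equation}\label{eq:strict}
\Nm(\pi_1(V))\subsetneq\pi_1(\Nm V)\quad\text{inside }\pi_1(L^+T).
\end{equation}

\noindent\textbf{Step 3: No subgroup works.}
Suppose that a subgroup $H$ as in the statement exists. By \eqref{eq:les}, a finite order character of $\pi_1(L^+T)$ comes from $L^+T/H$ if and only if it kills $\pi_1(H)$. By \eqref{eq:depth}, its parameter is trivial on $I^r$ if and only if it kills $\Nm(\pi_1(V))$. Pontryagin duality gives
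\[\pi_1(H)=\Nm(\pi_1(V)).\]

Let $\bar V$ be the image of $V$ in $L^+T/H$. Since $\pi_1(\bar V)$ injects into $\pi_1(L^+T/H)$, the map $\pi_1(V)\to\pi_1(\bar V)$ is zero. Suppose that $\bar V\ne0$. Being connected and pro-unipotent, it has $\G_a$ as a quotient. The kernel of $V\to\G_a$ contains the connected group $X\otimes U_E^n$ for some $n$, so it has finitely many components. By \eqref{eq:les}, the image of $\pi_1(V)$ has finite index in the infinite group $\pi_1(\G_a)$. This is impossible, as that image is zero.

Hence $\Nm V\subseteq H$. Then $\pi_1(\Nm V)\subseteq\pi_1(H)=\Nm(\pi_1(V))$, which contradicts \eqref{eq:strict}.
\end{proof}

\appendix
\section{Loop groups of central extensions by tori}\label{sec:app}
\begin{proposition}\label{prop:surj}
Let $1\to C\to\tG\to G\to1$ be a central extension of connected reductive $K$-groups, where $C$ is a torus. Then $L\tG\to LG$ is a surjection of sheaves. If $G=T$ and $\tG=\tT$ are tori, so is $L^+\tT\to L^+T$.
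\end{proposition}
\begin{proof}
Both statements are \'etale local, so we may replace $k$ by a finite extension.

We begin with tori. Since $H^1(\K,C)=0$, the map $\tT(\K)\to T(\K)$ is onto. So the group of $\kb$-points of the cokernel of $L^+\tT\to L^+T$ is a subquotient of $X_*(\tT)_I$, and is finitely generated. A non-trivial connected commutative pro-algebraic group over $\kb$ has $\G_a$ or $\G_m$ as a quotient, so this cokernel is trivial.

Thus $L^+\tT\to L^+T$ is an fpqc torsor under its kernel. This kernel is an extension of a finite \'etale group by $L^+C$. In turn, $L^+C$ is an extension of a torus by a countable inverse limit of successive extensions of $\G_a$. Torsors under finite \'etale groups and under tori are \'etale locally trivial, and $\G_a$-torsors on affine schemes are trivial. Hence $L^+\tT\to L^+T$ has sections \'etale locally.

For general $G$, enlarge $k$ so that the data $S,T,N^\pm,\cB$ of \S\ref{sec:loop} can be chosen over $K$. Let $\tT$ and $\widetilde\cB$ be the corresponding objects for $\tG$. Every component of the special fibre of the N\'eron model of $\tT$ has a point over a finite extension of $k$, and such points lift by smoothness. As $\Lambda_I$ is finitely generated, we may assume that $\tT(K)\to\Lambda_I$ is onto. It then suffices to show that $L^\circ\tG\to L^\circ G$ is surjective.

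By (L2) and the case of tori, $L^+\widetilde\cB\to L^+\cB$ is surjective. The groups $\tG$ and $G$ have the same reduced building and the same affine Weyl group. By (L3), the induced maps of Schubert varieties are proper and bijective on $\kb$-points, so they are universal homeomorphisms. If $p>0$, they are isomorphisms because the schemes are perfect \cite[Lemma 3.8]{BS17}. If $p=0$, they are isomorphisms because Schubert varieties are normal \cite[Thm.~0.3]{PR08}. Hence $L^\circ\tG/L^+\widetilde\cB\to L^\circ G/L^+\cB$ is an isomorphism of sheaves, and the result follows.
\end{proof}

\end{document}
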